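\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\begin{center}
{\Large\bf A direct bijection for\\[5pt] Andrews' general Rogers-Ramanujan theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.} In 1974, Andrews established a three-parameter partition identity $A_{\lambda,k,r}(n)=B_{\lambda,k,r}(n)$ which contains the theorems of Gordon and Schur and the Andrews-G\"ollnitz-Gordon theorem. We prove it by a direct bijection for every $\lambda\neq0,1,3,5$, all $k\geq\lambda$ and all $\lambda/2<r\leq k$. The bijection uses no signs and no involution principle, and it runs in polynomial time. It also covers the case $j=1$ of Bressoud's conjecture for every even $\lambda\geq2$. Cylindric partitions give a bijection for Gordon's theorem once an auxiliary partition is attached to both sides. By means of a bijective change of base, we obtain such a bijection for the Andrews-G\"ollnitz-Gordon theorem. We then show that the partitions in Andrews' theorem contain the required auxiliary partitions.

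\section{Introduction}

This paper is concerned with direct bijections for identities of the Rogers-Ramanujan type. We write $f_t$ for the number of parts of a partition equal to $t$, and $\bA_{M,i}$ for the set of partitions into parts $\not\equiv0,\pm i\pmod M$. The two basic families of such identities are due to Gordon \cite{Gordon} and Andrews \cite{Andrews-1967}.

\begin{thm}[Gordon, Andrews]\label{classical}
For $k\geq i\geq1$, let $\bG_{k,i}$ be the set of partitions with $f_1\leq i-1$ and $f_t+f_{t+1}\leq k-1$. Let $\bC_{k,i}$ be the set of partitions with
\[f_1+f_2\leq i-1,\qquad f_{2t+1}\leq1,\qquad f_{2t}+f_{2t+1}+f_{2t+2}\leq k-1,\]
and let $\bD_{k,i}$ be the set of partitions in $\bA_{4k,2i-1}$ with no part $\equiv2\pmod4$.

Then every $n\geq0$ has as many partitions in $\bG_{k,i}$ as in $\bA_{2k+1,i}$, and as many in $\bC_{k,i}$ as in $\bD_{k,i}$.
\end{thm}

The second statement is the Andrews-G\"ollnitz-Gordon theorem. Both belong to a much larger family. Throughout, $\eta,\alpha_1,\ldots,\alpha_\lambda,k,r$ are integers with
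\begin{equation}\label{range}
0<\alpha_1<\cdots<\alpha_\lambda<\eta,\quad \alpha_s+\alpha_{\lambda+1-s}=\eta,\quad k\geq\lambda,\quad \lambda/2<r\leq k.
\end{equation}

\begin{defi}\label{defAB}
Let $\bB=\bB(\alpha_1,\ldots,\alpha_\lambda;\eta,k,r)$ be the set of partitions $\pi_1\leq\pi_2\leq\cdots$ into parts $\equiv0,\alpha_1,\ldots,\alpha_\lambda\pmod\eta$ such that
\begin{itemize}
\item[{\rm(1)}] no part is repeated unless it is a multiple of $\eta${\rm;}
\item[{\rm(2)}] $\pi_{i+k-1}\geq\pi_i+\eta$, with strict inequality if $\eta\mid\pi_i${\rm;}
\item[{\rm(3)}] at most $r-1$ parts are $\leq\eta${\rm;}
\item[{\rm(4)}] for $2\leq j\leq(\lambda+1)/2$, at most $r-j$ parts lie in $[\alpha_j,\alpha_{\lambda+1-j}]$.
\end{itemize}
Let $\bA=\bA(\alpha_1,\ldots,\alpha_\lambda;\eta,k,r)$ be the set of partitions into parts from the same residue classes in which no part is
\[\equiv0,\ \pm\eta(r-\lambda/2)\pmod{\eta(2k-\lambda+1)},\]
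subject to the following rule. If $\lambda$ is even, only multiples of $\eta$ may be repeated. If $\lambda$ is odd, only multiples of $\eta/2$ may be repeated and no part is $\equiv\eta\pmod{2\eta}$.
\end{defi}

For $\alpha_s=s$ and $\eta=\lambda+1$, let $A_{\lambda,k,r}(n)$ and $B_{\lambda,k,r}(n)$ count the partitions of $n$ in $\bA$ and in $\bB$. Andrews proved the next theorem for $k\geq2\lambda-1$ in \cite{Andrews-1969}, and in general in his memoir \cite{Andrews-1974}.

\begin{thm}[Andrews]\label{general}
For $k\geq\lambda$, $\lambda/2<r\leq k$ and $n\geq0$,
\[A_{\lambda,k,r}(n)=B_{\lambda,k,r}(n).\]
\end{thm}

The cases $\lambda=0$ and $\lambda=1$ give Theorem \ref{classical}, and $\lambda=k=r=2$ gives Schur's theorem. When $r\geq\lambda$, condition (4) is automatic, and the assertion that $\bA$ and $\bB$ are equinumerous for arbitrary $\alpha_s$ is the case $j=1$ of Bressoud's conjecture \cite{Bressoud-1980}. After the work of Kim and Yee \cite{Kim-Yee}, Kim \cite{Kim} settled this case by a bijective reduction to Theorem \ref{classical}. He, Ji and Zhao \cite{HJZ} carried her method over to overpartitions and settled the case $j=0$.

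Direct bijections are known for Schur's theorem, see Bressoud \cite{Bressoud-Schur} and Bessenrodt \cite{Bessenrodt}. For larger $k$, the combinatorial arguments stop before the product side. Kim's reduction ends at Theorem \ref{classical}. The markings of Kur\c{s}ung\"oz \cite{Kursungoz} and of He, Ji, Wang and Zhao \cite{HJWZ} end at a multisum, which is then evaluated analytically. The bijections of Garsia and Milne \cite{Garsia-Milne} and of Bressoud and Zeilberger \cite{BZ} do reach a product side, but they rest on the involution principle.

We call a bijection \emph{direct} if it is a composition of explicit weight-preserving bijections between unsigned sets, with no use of the involution principle and no counting or listing of partitions. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{range}, and suppose that either
\begin{itemize}
\item[{\rm(1)}] $\lambda$ is even and $\lambda\geq2$, or
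\item[{\rm(2)}] $\lambda$ is odd, $\lambda\geq7$, and $\alpha_s+\alpha_t=\eta/2$ for some $s<t$.
\end{itemize}
Then there is a direct bijection between $\bB$ and $\bA$. For fixed parameters, it and its inverse are computed in time polynomial in the weight.

In particular, Theorem \ref{general} has a direct bijective proof for every $\lambda\neq0,1,3,5$.
\end{thm}

To our knowledge, no direct bijection was known in any case of Theorem \ref{general} with $\lambda\geq2$ and $k\geq3$. Our method does not reach the four excluded values of $\lambda$. In particular, for Theorem \ref{classical} itself it yields only the two weaker statements below.

We write $X\cong Y$ when a direct bijection between $X$ and $Y$ is given. Weights are added in a Cartesian product, and $dX$ is the set $X$ with all weights multiplied by $d$. Let $\bP$ be the set of all partitions, and $\bE$ the set of partitions into parts $\equiv2\pmod4$.

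\begin{thm}\label{aux-G}
For $k\geq i\geq1$, we have $\bP\times\bG_{k,i}\cong\bP\times\bA_{2k+1,i}$.
\end{thm}

\begin{thm}\label{aux-C}
For $k\geq i\geq1$ and $k\geq2$, we have $\bP\times\bE\times\bC_{k,i}\cong\bP\times\bE\times\bD_{k,i}$.
\end{thm}

Theorem \ref{aux-G} is essentially known. Corteel \cite{Corteel} proved it for $k=2$ by means of the cylindric partitions of Gessel and Krattenthaler \cite{GK}. For general $k$, see Foda and Welsh \cite{Foda-Welsh} and Russell \cite{Russell} for related results. We include a proof because its parts are used again in Theorem \ref{aux-C}. The new step in that theorem is a bijective form of a change of base formula of Bressoud, Ismail and Stanton \cite{BIS}.

The usual difficulty with such statements is to cancel the factor $\bP$. Our observation is that in Theorem \ref{main} it need not be cancelled. Kim's reduction splits off pairs of partitions into distinct parts $\equiv\pm\alpha_s\pmod\eta$, and the same pairs are visible in $\bA$. By the bijective form of Jacobi's triple product identity, each pair consists of an integer and an arbitrary partition. These partitions can serve as the auxiliary ones.

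The remaining sections are arranged as follows. Sections 2 and 3 contain the proofs of Theorems \ref{aux-G} and \ref{aux-C}. In Section 4, we introduce the bands of a partition and outline a proof of Kim's reduction for the whole range \eqref{range}, including $r<\lambda$. It rests on two lemmas, which are proved in Sections 5 and 6. In Section 7, we assemble the bijection of Theorem \ref{main}.

\section{Proof of Theorem \ref{aux-G}}

For $1\leq i<M/2$, let $\bF_{M,i}$ be the set of finite sequences of points $(s,t)\in\mathbb{Z}_{\geq0}^2$ which increase strictly in both coordinates and satisfy
\[2-i\leq s-t\leq M-i-2.\]
The weight is $\sum(s+t+1)$. These are the Frobenius symbols in Andrews' theorem on successive ranks \cite{Andrews-1972}. Theorem \ref{aux-G} follows at once from Lemmas \ref{burge} and \ref{cyl} below.

We first describe a path model. Fix integers $c,c'\geq0$ and a number $d_0\in\mathbb{Z}+\frac12$ with $-c<d_0<c'$. The \emph{strip} consists of the points $(x,y)\in\mathbb{Z}_{\geq0}^2$ with $-c\leq x-y\leq c'$, and the \emph{level} of a point is $x+y$. The \emph{inward} step at $(x,y)$ is $(1,0)$ if $x-y<d_0$, and $(0,1)$ otherwise. The other unit step is \emph{outward}. Inward steps never leave the strip. A \emph{corner} of a walk is a point entered by an outward step and left by an inward step. A \emph{path} is an infinite walk in the strip which starts at the origin and has finitely many outward steps.

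Two points $p\leq p'$ of the strip are joined by exactly one walk without corners. Indeed, such a walk consists of inward steps followed by outward steps in a single direction, and it must switch exactly when an inward step would overshoot a coordinate of $p'$. This walk stays in the strip.

A \emph{chain} is a finite multiset of nonzero points of the strip which is totally ordered coordinatewise. Its weight is the sum of the levels. Joining the origin and the consecutive points of a chain by walks without corners, and then going inward forever, we obtain the \emph{path of the chain}. It is the only path through the chain whose corners all belong to the chain.

\begin{lem}\label{paths}
Let $c=i-1$ and $c'=M-i-1$. Paths with $N$ corners, weighted by the sum of the levels of the corners, are in bijection with the symbols in $\bF_{M,i}$ having $N$ points. Moreover, $\{\text{chains}\}\cong\bP\times\bF_{M,i}$.
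\end{lem}

\pf Record the point $(s,t)$ that precedes each corner. The corner has level $s+t+1$ and is followed by $(s+1,t+1)$. Both steps from $(s,t)$ stay in the strip, so the recorded points form a symbol in $\bF_{M,i}$. Conversely, a symbol determines the two steps after each of its points. The rest of the path is forced by the absence of further corners, and joining the pieces creates no corner.

A chain is determined by its path and its multiset of levels. The only restriction is that this multiset contains the levels of the corners. Deleting one copy of each of them leaves an arbitrary partition. \qed

The second half of this proof is an instance of Stanley's theory of $P$-partitions \cite{Stanley}. The next lemma is Burge's correspondence \cite{Burge}, read on paths as in Bressoud \cite{Bressoud-paths}. For a partition $g$, let $N_1(g)$ be the least number of pairs $\{j,j+1\}$ needed to cover its parts. Choosing pairs greedily from either end attains this number. In particular, $N_1(g)$ is the number of $1$-marked parts in the Gordon marking of $g$ \cite{Kursungoz}.

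\begin{lem}[Burge]\label{burge}
We have $\bG_{k,i}\cong\bF_{2k+1,i}$, where the image of $g$ has $N_1(g)$ points.
\end{lem}

\pf Cover the parts of a partition $g$ greedily from the right by pairs $\{j-1,j\}$ with $f_j>0$. Say that $g$ has type B if $\{0,1\}$ is used, and type A otherwise. Obtain $\partial g$ by lowering one part $j$ to $j-1$ in each pair, discarding a part $0$. The pairs other than $\{0,1\}$ form the greedy cover of $\partial g$ from the left, started at $1$ in type A and at $2$ in type B. Hence $g$ can be recovered from its type and $\partial g$, and both are arbitrary. The same description shows that $N_1(g)-N_1(\partial g)$ is $1$ if $g$ has type B and $\partial g$ has type A, and is $0$ otherwise.

Thus the types of $g,\partial g,\partial^2g,\ldots$ form an arbitrary word with finitely many letters B, and this word has $N_1(g)$ factors BA. Since $|g|=|\partial g|+N_1(g)$, the positions of these factors add up to $|g|$.

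Starting from a height $h\geq0$, let a letter B change $h$ to $h'=h+1$, and let a letter A change it to $h'=\max(h-1,0)$. Put $H(g,h)=\max_{j\geq0}(f_j+f_{j+1})$, where $f_0=h$. We claim that
\[H(g,h)=\max\{h,H(\partial g,h')\}.\]
The map $\partial$ preserves the sums $f_j+f_{j+1}$ within a pair and between adjacent pairs. Every other sum with $j\geq1$ is zero or at most the sum of a pair, both before and after. This settles type B. In type A it remains to consider $j=0$. If $\{1,2\}$ is a pair, then $f_0+f_1$ is preserved when $h\geq1$, and is at most $f_1+f_2$ before and after when $h=0$. Otherwise $f_0+f_1$ changes from $h$ to $h'$. The claim follows.

By induction, $H(g,h)$ is the greatest height reached by the word of $g$. So $g\in\bG_{k,i}$ if and only if its word, started at height $k-i$, never exceeds $k-1$. Now take $c=i-1$, $c'=2k-i$ and $d_0=k-i+\frac12$, and read B as an outward step and A as an inward step. The height is then $|x-y-d_0|-\frac12$. These words become exactly the paths, and the factors BA become the corners. Lemma \ref{paths} completes the proof. \qed

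The last lemma of this section is a case of Borodin's product formula for cylindric partitions \cite{Borodin}. Its bijective proof by Fomin's local rule is due to Langer \cite{Langer}.

\begin{lem}\label{cyl}
For $1\leq i<M/2$, we have $\bP\times\bF_{M,i}\cong\bP\times\bA_{M,i}$.
\end{lem}

\pf By Lemma \ref{paths}, we may start from a chain. For $p\geq1$, let $X_p$ and $Y_p$ count its points with $x\geq p$ and with $y\geq p$. This identifies chains with pairs of partitions such that $X_p\geq Y_{p+c}$ and $Y_p\geq X_{p+c'}$. For $d,t\in\mathbb{Z}$, put
\[R_{2t}(d)=X_{d+1+tM},\qquad R_{2t+1}(d)=Y_{d+i+1+tM}\]
whenever the subscript is positive. The conditions on $X$ and $Y$ become $R_m(d-1)\geq R_m(d)\geq R_{m+1}(d-1)$. Let $\gamma^d$ be the partition formed by the numbers $R_m(d)$, and write $\mu\succ\nu$ for $\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots$. Then chains correspond to $M$-periodic sequences $(\gamma^d)$ in which step $d$ is a \emph{rise} $\gamma^{d-1}\prec\gamma^d$ for $d\equiv0,-i\pmod M$, and a \emph{fall} $\gamma^{d-1}\succ\gamma^d$ otherwise.

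Give step $d$ the label $L_d=d$. By partial summation, the weight $n=|\gamma^0|+\cdots+|\gamma^{M-1}|$ equals
\[E=M|\gamma^0|-\sum_{d=1}^{M}L_d\left(|\gamma^d|-|\gamma^{d-1}|\right).\]
As long as $L_{d+M}=L_d+M$, this expression does not depend on where the period is cut.

Suppose that a rise labelled $p$ is followed by a fall labelled $p'$, say $\mu\prec\gamma\succ\nu$. Put
\[m=\gamma_1-\max(\mu_1,\nu_1),\qquad \gamma'_t=\min(\mu_t,\nu_t)+\max(\mu_{t+1},\nu_{t+1})-\gamma_{t+1}.\]
This reflects each $\gamma_{t+1}$ in its interval of allowed values. It is therefore a bijection onto the pairs $(m,\gamma')$ with $m\geq0$ and $\mu\succ\gamma'\prec\nu$, and $|\gamma|+|\gamma'|=|\mu|+|\nu|+m$. In every period, replace $\gamma$ by $\gamma'$ and interchange the two steps together with their labels. This lowers $E$ by $m(p'-p)$, and we record $m$ parts equal to $p'-p$.

In one round, each of the two rises passes the next fall, the right one moving first if the rises are adjacent. After $T$ rounds, among steps $1,\ldots,M$ the rises have labels $\leq M-T$ and the falls have labels $\geq1$. Hence $n\geq E\geq(T+1-M)V$, where $V$ is the total increase of size over the two rises. For $T=n+M$ this forces $V=0$. All the $\gamma^d$ are then equal to one partition $\nu$, we have $E=M|\nu|$, and further rounds record nothing. Every round is reversible, so $\nu$ and the recorded parts are arbitrary.

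The rise labelled $0$ has recorded a partition into parts $\not\equiv0,-i\pmod M$, and the rise labelled $-i$ a partition into parts $\not\equiv0,i\pmod M$. Move the parts $\equiv-i$ from the second partition to the first, and adjoin the parts of $M\nu$ to the first. The result is an arbitrary element of $\bP\times\bA_{M,i}$. \qed

\section{Proof of Theorem \ref{aux-C}}

Let $\bL_N(c,c')$ be the set of weakly decreasing sequences $(x_1,y_1)\geq\cdots\geq(x_N,y_N)$ in $\mathbb{Z}_{\geq0}^2$ with $-c\leq x_t-y_t\leq c'$, weighted by $\sum(x_t+y_t)$. Subtracting $(0,0),(1,1),\ldots$ from the successive points of a symbol shows that
\begin{equation}\label{stair}
\text{symbols in $\bF_{M,i}$ with $N$ points correspond to $\bL_N(i-2,M-i-2)$,}
\end{equation}
and that the weight drops by $N^2$. The following lemma is our change of base.

\begin{lem}\label{base}
For $j\geq0$ and $j'\geq1$, there is a bijection between $\bL_N(2j-1,2j'-1)$ and the triples $(L,S,\omega)$ where, for some $0\leq m\leq N$,
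\[L\in\bL_m(j-1,j'-1),\qquad S\subseteq\{1,2,\ldots,2m\},\]
and $\omega$ is a partition into exactly $N-m$ odd parts. The weight is $2|L|+|S|+|\omega|$, where $|S|$ is the sum of the elements of $S$.
\end{lem}

\pf Use the strip with $c=2j$, $c'=2j'-1$ and $d_0=c'-\frac12$. The nonzero points of a given sequence form a chain. Delete all points of odd level, except for one copy of each that is a corner of the path of this chain. Let $\omega$ list the deleted levels. The path does not change. It has exactly one point of each odd level, and this point satisfies $x-y\geq1-2j$. So the deletion can be undone for any $\omega$.

Let $(x_t,y_t)$, $1\leq t\leq m$, be the remaining sequence, and put $x_0=\infty$ and $y_{m+1}=0$. A point with $x-y=c'$ is never a corner. A point of the chain with $x_t-y_t\leq c'-2$ is entered by an outward step if and only if $y_t>y_{t+1}$, and is left by an inward step if and only if $x_{t-1}>x_t$. Hence the remaining sequences are characterized by the condition
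\begin{equation}\label{reduced}
x_t+y_t\text{ odd}\quad\Longrightarrow\quad x_t-y_t\neq c',\quad y_t>y_{t+1},\quad x_{t-1}>x_t.
\end{equation}

Write $(z_1,\ldots,z_{2m+1})=(y_1,x_1,\ldots,y_m,x_m,0)$, and define
\[S=\{s:z_s\not\equiv z_{s+1}\ (\mathrm{mod}\ 2)\},\qquad z'_s=\tfrac12\big(z_s-\#\{s'\in S:s'\geq s\}\big).\]
The $z'_s$ are integers, and $z'_{2m}\geq0$. Let $L$ consist of the points $(x'_t,y'_t)=(z'_{2t},z'_{2t-1})$. We have
\[2(z'_s-z'_{s+2})=z_s-z_{s+2}-\#(S\cap\{s,s+1\}).\]
By parity, this can be negative only if $s,s+1\in S$ and $z_s=z_{s+2}$. Since $2t-1\in S$ exactly when $x_t+y_t$ is odd, this is excluded by \eqref{reduced}. Moreover, $x'_t-y'_t=\lceil(x_t-y_t)/2\rceil$ lies in $[1-j,j'-1]$. Thus $L\in\bL_m(j-1,j'-1)$. Conversely, for any $L$ and $S$ the same formulas give a sequence in $\bL_m(2j-1,2j'-1)$ satisfying \eqref{reduced}, of weight $2|L|+|S|$. \qed

For example, let $j=1$ and $j'=2$, and take $(4,2),(3,2),(1,2),(1,0)$, of weight $15$. The only corner is $(1,2)$, so $\omega=(5,1)$ and $z=(2,4,2,1,0)$. We obtain $S=\{3,4\}$ and $L=((1,0),(0,0))$.

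We also need the bijection by which He, Ji, Wang and Zhao remove the odd parts, followed by their halving of the even parts.

\begin{lem}{\rm\cite[Theorem 5.1 and Section 6]{HJWZ}}\label{hjwz}
There is an explicit bijection between $\bC_{k,i}$ and the pairs $(\tau,g)$, where $g\in\bG_{k,i}$ and $\tau$ is a set of odd integers in $[1-2N_1(g),-1]$. The weight is $|\tau|+2|g|$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{aux-C}.} We first show that
\begin{equation}\label{EC}
\bE\times\bC_{k,i}\cong\bF_{4k,2i-1}.
\end{equation}
Take $(\tau,g)$ as in Lemma \ref{hjwz}, and put $m=N_1(g)$. By Lemma \ref{burge} and \eqref{stair}, $g$ corresponds to some $L\in\bL_m(i-2,2k-i-1)$ with $|g|=m^2+|L|$. Let $S_1$ be the set of odd $s\in[1,2m-1]$ with $-s\notin\tau$. Then $|\tau|+2|g|=m^2+|S_1|+2|L|$.

By Glaisher's bijection, an element of $\bE$ is a partition into distinct even parts. Let $S_2$ be the set of its parts $\leq2m$, and let $e_1>\cdots>e_l$ be the other parts. The numbers $\omega_t=e_t-2m-2(l-t)-1$ form an arbitrary partition into $l$ odd parts, and $\sum e_t=2ml+l^2+|\omega|$.

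With $N=m+l$ and $S=S_1\cup S_2$, the total weight is $N^2+2|L|+|S|+|\omega|$. Lemma \ref{base} with $j=i-1$ and $j'=2k-i$ turns $(L,S,\omega)$ into an element of $\bL_N(2i-3,4k-2i-1)$. Now \eqref{stair} gives \eqref{EC}.

Finally, Lemma \ref{cyl} gives $\bP\times\bF_{4k,2i-1}\cong\bP\times\bA_{4k,2i-1}$, and separating the parts $\equiv2\pmod4$ gives $\bA_{4k,2i-1}\cong\bE\times\bD_{k,i}$. \qed

\section{The bands of a partition}

In this section and the next two, $\lambda\geq2$. Let $\bS_\alpha$ be the set of partitions into distinct parts $\equiv\alpha\pmod\eta$. Our aim is the following reduction.

\begin{thm}\label{reduction}
Under \eqref{range},
\[\bB(\alpha_1,\ldots,\alpha_\lambda;\eta,k,r)\cong\bS_{\alpha_1}\times\bS_{\alpha_\lambda}\times\bB(\alpha_2,\ldots,\alpha_{\lambda-1};\eta,k-1,r-1).\]
\end{thm}

For $r\geq\lambda$ this is due to Kim \cite{Kim}, see also \cite[Section 3]{HJZ}. The forward moves below come from \cite{Kursungoz}, and our two insertions are modelled on those of \cite{Kim,HJZ}. We give a complete proof, since Theorem \ref{general} also requires condition (4) of Definition \ref{defAB}.

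Put $K=k-1$, $a=\alpha_1$ and $b=\alpha_\lambda=\eta-a$. An \emph{$a$-part} is an entry $\equiv a\pmod\eta$, and $b$-parts are defined likewise. All entries are $\equiv0,\alpha_1,\ldots,\alpha_\lambda\pmod\eta$. So if $\eta\mid v$, no entry lies strictly between $v$ and $v+a$.

Write $x\leq_0y$ if $x<y$ or if $x=y$ is a multiple of $\eta$. Write $x\leq_1y$ if $x<y$ or if $x=y$ is not a multiple of $\eta$. Exactly one of $x\leq_0y$ and $y\leq_1x$ holds, and a string of inequalities containing both symbols is strict.

\begin{defi}
A finite sequence $x$ is \emph{admissible} if $x_i\leq_0x_{i+1}$ and $x_i+\eta\leq_1x_{i+K}$ for all $i$. A \emph{band} of $x$ is a block $(x_i,\ldots,x_{i+K-1})$ with $x_{i+K-1}\leq_0x_i+\eta$. A band is \emph{$a$-free} if it has no $a$-part. We write $N(x)$ for the largest number of disjoint bands of $x$.
\end{defi}

We write the partitions in $\bB$ in increasing order, preceded by $k-r$ zeros. Conditions (1)--(3) of Definition \ref{defAB} then say exactly that the sequence is admissible. A band has at most one entry in each nonzero residue class. If $\eta\mid v$, then at most $K$ entries lie in $[v-\eta,v]$, and if there are $K$ of them they form a band.

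Choosing disjoint bands greedily from the right gives the \emph{right bands}, and choosing them greedily from the left gives the \emph{left bands}. There are $N(x)$ of each. Disjoint bands with set $I$ of starting positions are the right bands if and only if every band starts in $(i-K,i]$ for some $i\in I$. They are the left bands if and only if every band starts in $[i,i+K)$ for some $i\in I$.

The \emph{forward move} $u\mapsto u'$ replaces each right band $(u_i,\ldots,u_{i+K-1})$ of an admissible sequence $u$ by $(u_{i+1},\ldots,u_{i+K-1},u_i+\eta)$.

\begin{lem}\label{move}
The forward move is a bijection on admissible sequences of integers. The left bands of $u'$ occupy the positions of the right bands of $u$.
\end{lem}

\pf Call these sets of positions blocks. We have $u_j\leq u'_j\leq u_{j+1}$ for all $j$. The relation $u'_j\leq_0u'_{j+1}$ is clear unless $j=i+K-1$ ends a block. If another block starts at $i+K$, then $u_i+\eta\leq_1u_{i+K}\leq_0u'_{i+K}$. If not, no band of $u$ starts at $i+1$, and $u_i+\eta\leq_0u_{i+1}+\eta\leq_1u_{i+K}$. In both cases $u'_j<u'_{j+1}$.

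Next we check that $u'_j+\eta\leq_1u'_{j+K}$. This is clear if $j$ is in no block, so let $j$ be in a block. If $j+K$ is in no block, then no band of $u$ starts at $j+1$, and $u'_j+\eta\leq u_{j+1}+\eta\leq_1u_{j+K}$. If $j+K$ is in a block but does not end it, then $u'_j+\eta\leq u_{j+1}+\eta\leq_1u_{j+K+1}=u'_{j+K}$. If $j+K$ ends a block, then so does $j$, and the claim is the admissibility of $u$ at $j-K+1$.

Each block is still a band. Suppose that $j$ is in no block. Then either positions $j,\ldots,j+K-1$ meet no block and are unchanged, or $u'_{j+K-1}=u_{j+K}$. In neither case does a band of $u'$ start at $j$. So the blocks are the left bands of $u'$.

Reversing a sequence and changing all signs preserves admissibility and interchanges left and right bands. Hence the inverse move on left bands is also well defined. \qed

We shall cut sequences as $wu$, where $w=(\ldots,w_{-1},w_0)$ and $u=(u_1,u_2,\ldots)$. A band is \emph{crossing} if it starts in $w$ and ends in $u$. If $w$ and $u$ are admissible and $u$ begins with a band, then $wu$ is admissible if and only if
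\begin{equation}\label{join}
w_{h-K}+\eta\leq_1u_h\qquad(1\leq h\leq K)
\end{equation}
whenever $w_{h-K}$ exists. Here the case $h=K$ implies $w_0<u_1$. If $wu$ is admissible and $u$ begins with a right band, then $u'_h=u_{h+1}$ for $h<K$. It follows that
\begin{equation}\label{nocross}
wu'\text{ is admissible and has no crossing band.}
\end{equation}

For $x\in\bB$, we define $\delta(x)$ by three cases.
\begin{itemize}
\item[(1)] If $x$ has $b$-parts and $\beta$ is the largest, then $\delta(x)=\beta+\eta N(x^*)$, where $x^*$ consists of the entries after $\beta$.
\item[(2)] If $x$ has no $b$-part but has an $a$-free band, then $\delta(x)=b+\eta N(x^*)$, where $x^*$ consists of the entries after the leftmost $a$-free band.
\item[(3)] Otherwise $\delta(x)=0$.
\end{itemize}
In the following two lemmas, $p\geq0$ and $P=b+p\eta$.

\begin{lem}\label{ins1}
There is a bijection, raising the weight by $P$, from the $y\in\bB$ with $\delta(y)<P$ which have a $b$-part or satisfy $N(y)\leq p$, to the $x\in\bB$ with $\delta(x)=P$ which have a $b$-part.
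\end{lem}

\begin{lem}\label{ins2}
There is a bijection, raising the weight by $P$, from the $y\in\bB$ with $\delta(y)<P$ which have no $b$-part and satisfy $N(y)>p$, to the $x\in\bB$ with $\delta(x)=P$ which have no $b$-part.
\end{lem}

\noindent{\bf Proof of Theorem \ref{reduction}.} Together, the two lemmas match $\{\delta=P\}$ with $\{\delta<P\}$. By repeatedly removing the part $\delta(x)$, we obtain $\bB\cong\bS_b\times\{x\in\bB:\delta(x)=0\}$.

Now $\delta(x)=0$ means that $x$ has no $b$-part and that each band has an $a$-part. Delete the $a$-parts. The rest is admissible with $K-1$ in place of $K$, since $K$ offending entries would either be an $a$-free band of $x$, or enclose an $a$-part and violate the admissibility of $x$. Conversely, arbitrary distinct $a$-parts can be put back, because a block whose last entry is $\leq_0$ its first entry plus $\eta$ contains at most one of them.

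The number of zeros is $k-r=(k-1)-(r-1)$. Condition (4) for $j\geq3$ is condition (4) of the smaller set for $j-1$, and for $j=2$ it follows from condition (3) of the smaller set. \qed

\section{Proof of Lemma \ref{ins1}}

Let $z_1>\cdots>z_N$ be the first entries of the right bands of $y$. Since $z_t\geq z_{t+1}+\eta$, the numbers $z_t+t\eta$ decrease weakly. Let $m$ be the number of them that exceed $P$, and put $\beta=P-m\eta$. Equivalently, $m$ is determined by
\begin{equation}\label{between}
z_{m+1}+\eta\leq\beta<z_m,
\end{equation}
where an inequality with a missing term is omitted. Write $y=wu$, where $u$ begins at the $m$-th right band and is empty if $m=0$. Define $x$ by inserting $\beta$ into $wu'$. Clearly $|x|=|y|+P$.

We first show that $\beta\geq b$ and that $\beta$ exceeds every $b$-part of $y$. If $y$ has no $b$-part, this follows from $m\leq N\leq p$. Otherwise let $\beta'$ be its largest $b$-part, and let $m'$ right bands lie after $\beta'$, so that $\delta(y)=\beta'+m'\eta$. If $m'<N$, then $z_{m'+1}+(m'+1)\eta\leq\delta(y)+\eta\leq P$. Hence $m\leq m'$ and $\beta>\beta'$.

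By \eqref{nocross} and \eqref{between}, a band of $wu'$ either lies in $w$ and has first entry $\leq\beta-\eta$, or lies in $u'$ and has last entry $>\beta+\eta$. So $\beta$ cannot join a band to violate admissibility, and $x$ is admissible. We also see that the bands after $\beta$ are those of $u'$. Therefore $\delta(x)=\beta+m\eta=P$.

Conversely, let $x$ have largest $b$-part $\beta$, and let $\delta(x)=\beta+m\eta=P$. Delete $\beta$ and write the rest as $wu'$, where $u'$ begins at the leftmost band after $\beta$ and is empty if there is none. Undo the forward move on $u'$, and put $y=wu$. Since $x$ is admissible, no band of $wu'$ has entries on both sides of $\beta$. Hence there is no crossing band, and every band of $w$ lies before $\beta$ and has first entry $\leq\beta-\eta$.

Suppose that $m\geq1$. The entry $u'_K=u_1+\eta$ is at least $K$ places after $\beta$ in $x$ and is not a $b$-part, so $u_1>\beta$. For $h\geq2$, \eqref{join} says that $wu'$ has no crossing band, so it holds. For $h=1$ there are two cases. If $w_0<\beta$, then $w_{1-K}+\eta\leq\beta<u_1$. If $w_0>\beta$, then $K\geq2$ and the last $K$ entries of $w$ are not a band, so $w_{1-K}+\eta\leq w_0<u_1$. Thus $y$ is admissible, and \eqref{between} holds.

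It remains to check the conditions on $y$. Suppose that $y$ has a largest $b$-part $\beta'$, followed by $m'\geq m$ right bands. If $m'=m$, then $\delta(y)<P$ because $\beta'<\beta$. If $m'>m$, then $\delta(y)<z_{m'}+m'\eta\leq P$. Now suppose that $y$ has no $b$-part. Then either $N=m$ or $N\eta\leq z_N+N\eta\leq P$. In both cases $N\leq p$, and hence $\delta(y)<P$.

In both directions all entries of $u$ exceed $b$, so they are at least $\eta$. The zeros and the entries counted in condition (4) are therefore untouched. The two maps are inverse to each other by construction. \qed

For example, let $\lambda=2$, $\eta=3$ and $k=r=3$. For $y=(1,3,6,7)$ we have $z_1=6$, $z_2=1$ and $\delta(y)=2$. With $P=8$ we find $m=1$, $\beta=5$ and $x=(1,3,5,7,9)$.

\section{Proof of Lemma \ref{ins2}}

No sequence in this section has a $b$-part. We begin with an operation on admissible sequences whose first $K$ entries form a band.

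If the first band of $u'$ has an $a$-part $v+a$, \emph{lower} it to $v$ and call the result $u''$. This sequence is admissible and begins with an $a$-free band. Moreover, $v$ is the least multiple of $\eta$ in that band, and the changed entry is its last copy.

Conversely, an $a$-free band has at most $\lambda-2<K$ entries not divisible by $\eta$, so it has a least multiple $v$ of $\eta$. Let $u''_e$ be the last copy of $v$, and \emph{raise} it to $v+a$. If $e<K$, then $u''_{e+1}>v+a$. If $e=K$, then $u''_1>v+a-\eta$, so again $u''_{e+1}>v+a$. Also $u''_{e+K}>v+\eta$ implies $v+a+\eta\leq_1u''_{e+K}$. The result is thus admissible and still begins with a band. So lowering and raising are inverse operations.

Given $y$ with $N(y)>p$, write $y=wu$, where $u$ begins at the $(p+1)$-th right band. The condition $\delta(y)<P$ says precisely that every band starting in $w$ or at $u_1$ has an $a$-part. Define
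\[x=wu''.\]
Then $|x|=|y|+(p+1)\eta-a=|y|+P$. On the other side, $\delta(x)=P$ says precisely that $x=wu''$, where $u''$ begins with an $a$-free band, $N(u'')=p+1$, and every band starting in $w$ has an $a$-part. By Lemma \ref{move}, the sequences $u$ and $u''$ determine each other. It remains to compare the conditions at the cut and the initial conditions.

\medskip\noindent{\it Step 1. From $y$ to $x$.} Let $u'_e=v+a$. Since $u_e\leq_0u'_e$, we have $u_e\leq v$. So $u''\geq u$ entrywise, and $x$ is admissible.

By \eqref{nocross}, a crossing band of $x$ must end at $u''_e$, with $e<K$, and its first entry $w_g$ satisfies $v\leq w_g+\eta\leq v+a$. Hence either $w_g$ is an $a$-part or $w_g=v-\eta$. In the second case $(w_g,\ldots,w_0,u_1,\ldots,u_e)$ is a band of $y$, and so it has an $a$-part. This part lies in $w$, because the only $a$-part among $u_1,\ldots,u_K$ is $u_{e+1}$. Thus every band of $x$ starting in $w$ has an $a$-part.

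\medskip\noindent{\it Step 2. From $x$ to $y$.} Note that $u_1=u'_K-\eta\geq v+a-\eta$. Let $1\leq h\leq K$ and $g=h-K$. In view of \eqref{join}, we must exclude two possibilities:
\begin{itemize}
\item[(i)] $u_h\leq_0w_g+\eta$;
\item[(ii)] $h\geq2$ and $(w_g,\ldots,w_0,u_1,\ldots,u_{h-1})$ is an $a$-free band.
\end{itemize}
Put $h'=h$ in (i) and $h'=h-1$ in (ii), so that $u_{h'}\leq_0w_g+\eta$ in both.

Case 1. $w_g\geq v-\eta$. The entries $w_g,\ldots,u''_e$ of $x$ lie in $[v-\eta,v]$. Hence $e\leq h-1$ and $u_{e+1}=v+a$. In (ii) this forces $e=h-1$, and then these entries form an $a$-free band of $x$ starting in $w$, a contradiction. In (i) we get $v+a\leq u_h\leq_0w_g+\eta$. So $w_g,\ldots,w_0$ lie in $(v+a-\eta,v]$ and are not $a$-parts. As $u''_{h-1}\leq u_h$, the entries $w_g,\ldots,u''_{h-1}$ again form an $a$-free band of $x$, a contradiction.

Case 2. $w_g<v-\eta$. Then
\[v+a-\eta\leq u_1\leq_0\cdots\leq_0u_{h'}\leq_0w_g+\eta<v.\]
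Let $X^-$ consist of the entries $<v-\eta$ among $w_g,\ldots,w_0$, and $X^+$ of the entries $>v$ among $u''_1,\ldots,u''_K$. If $X^+$ is not empty, its largest entry is $u_1+\eta$. List the entries of $X^+$ decreased by $\eta$, then $u_2,\ldots,u_{h'}$, then the entries of $X^-$ increased by $\eta$. This list increases strictly, lies in $(v-\eta,v)$, and contains no $a$-part or $b$-part. Therefore
\[\#X^++(h'-1)+\#X^-\leq\lambda-2\leq K-1.\]
Consequently, at least $K+1-(h-h')$ of the $2K-h+1$ entries $w_g,\ldots,u''_K$ of $x$ lie in $[v-\eta,v]$. In (i) this is impossible. In (ii) they form an $a$-free band, which cannot start in $w$ and so is the first band of $u''$. But then $e=K$, and $u_1=v+a-\eta$ is an $a$-part, contrary to (ii).

\medskip\noindent{\it Step 3. The zeros.} If $u_1=0$, then $w$ is empty and the first band lies in $[0,\eta]$. The forward move turns a zero into $\eta$, and lowering turns $a$ into a zero. Conversely, if $v=0$, then $w$ is empty and the first band of $x$ has $r-1$ positive entries, all at most $\eta$. At most $r-2$ of them are less than $\eta$, by condition (4) with $j=2$ if $\lambda\geq3$, and trivially if $\lambda=2$. Hence $u''_K=\eta$ and $u_1=0$. In all other cases $u_1$ and $v$ are both positive, and the zeros lie in $w$. So the number of zeros is preserved.

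\medskip\noindent{\it Step 4. Condition {\rm(4)}.} In $[\alpha_2,\alpha_{\lambda-1}]$, the sequences $x$ and $y$ have the same entries, except that $y$ may have the extra entry $u_1$. So (4) passes from $y$ to $x$, and for the converse we may assume that $\alpha_j\leq u_1\leq\alpha_{\lambda+1-j}$.

The entries of the first band of $u$ outside $(\alpha_{\lambda+1-j},\eta]$ have distinct residues among $\alpha_1,\ldots,\alpha_{\lambda+1-j}$. Hence at least $K-(\lambda+1-j)\geq j-2$ entries of $y$ lie in this interval. On the other hand, $y$ has at most $r-2$ positive entries $\leq\eta$ other than $a$. Otherwise it would begin with an $a$-free band, contrary to Step 2 and to the fact that the first band of $u$ has an $a$-part. So at most $r-j$ entries of $y$ lie in $[\alpha_j,\alpha_{\lambda+1-j}]$. \qed

For example, let $\lambda=2$, $\eta=3$, $k=r=3$, $y=(1,3,4,7)$ and $P=2$. Then $u=(3,4,7)$, $u'=(4,6,7)$ and $x=(1,3,6,7)$.

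\section{Proof of Theorem \ref{main}}

We need two classical bijections. The first is the combinatorial form of Jacobi's triple product identity, see Wright \cite{Wright}. For $0<\alpha<\eta/2$,
\begin{equation}\label{jtp}
\bS_\alpha\times\bS_{\eta-\alpha}\cong\mathbb{Z}_\alpha\times\eta\bP,
\end{equation}
where $\mathbb{Z}_\alpha$ is the set of integers $e$, with weight $e\alpha+\eta e(e-1)/2$. Explicitly, let the parts be $\alpha+p\eta$ for $p\in X$ and $\eta-\alpha+p\eta$ for $p\in Y$. Put $e=\#X-\#Y$, and list $X\cup\{-1-p:p\geq0,\ p\notin Y\}$ as $m_1>m_2>\cdots$. The partition is $\rho_t=m_t+t-e$.

The second is the decomposition of a partition into its $2$-core and $2$-quotient \cite[Section 2.7]{JK}. If $\Delta$ is the set of staircase partitions $(l,l-1,\ldots,1)$ with $l\geq0$, then
\begin{equation}\label{core}
\bP\cong\Delta\times2\bP\times2\bP.
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.} Put $\ell=\lfloor\lambda/2\rfloor$, $k'=k-\ell$ and $i=r-\ell$, so that $k'\geq i\geq1$. Let
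\[W=\prod_{s=1}^{\ell}\left(\bS_{\alpha_s}\times\bS_{\eta-\alpha_s}\right)\cong\mathbb{Z}_{\alpha_1}\times\cdots\times\mathbb{Z}_{\alpha_\ell}\times(\eta\bP)^\ell,\]
where we have used \eqref{jtp}. Apply Theorem \ref{reduction} $\ell$ times to $\bB$, and sort the parts of a partition in $\bA$ by their residues. We consider two cases.

Case 1. $\lambda$ is even. Then $2k'+1=2k-\lambda+1$ and $i=r-\lambda/2$, so
\[\bB\cong W\times\eta\bG_{k',i},\qquad \bA\cong W\times\eta\bA_{2k'+1,i}.\]
Since $\ell\geq1$, we have $W\cong W'\times\eta\bP$, where $W'$ collects the other factors. By Theorem \ref{aux-G},
\[\bB\cong W'\times\eta(\bP\times\bG_{k',i})\cong W'\times\eta(\bP\times\bA_{2k'+1,i})\cong\bA.\]

Case 2. $\lambda$ is odd. Put $h=\eta/2$. Then $2k'=2k-\lambda+1$ and $2i-1=2r-\lambda$, so
\[\bB\cong W\times h\bC_{k',i},\qquad \bA\cong W\times h\bD_{k',i}.\]
Choose $s<t$ with $\alpha_s+\alpha_t=h$. Then $t\leq\ell$. For $(e,e')\in\mathbb{Z}_{\alpha_s}\times\mathbb{Z}_{\alpha_t}$, put $m=e+e'$ and $d=e-e'$. The weight of $(e,e')$ is
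\[h\,\frac{m(m-1)}2+\frac{hd^2+(\alpha_s-\alpha_t)d}{2}.\]
For fixed $d$, the integer $m$ runs through one parity class. So $l=\max(m-1,-m)$ takes each nonnegative value exactly once, and $m(m-1)/2=l(l+1)/2$. Hence $\mathbb{Z}_{\alpha_s}\times\mathbb{Z}_{\alpha_t}$ has $h\Delta$ as a factor.

Since $\ell\geq3$, the set $W$ also has three factors $\eta\bP=h(2\bP)$. By \eqref{core}, two of them combine with $h\Delta$ to give $h\bP$. The third splits as $h\bE\times4h\bP$. Thus $W\cong W'\times h(\bP\times\bE)$ for some $W'$. By Theorem \ref{aux-C},
\[\bB\cong W'\times h(\bP\times\bE\times\bC_{k',i})\cong W'\times h(\bP\times\bE\times\bD_{k',i})\cong\bA.\]

In the setting of Theorem \ref{general} with odd $\lambda\geq7$, we may take $s=1$ and $t=(\lambda-1)/2$. This gives the last assertion.

Finally, consider a partition of $n$. Each use of Theorem \ref{reduction} removes at most $n$ parts. Lemma \ref{burge} applies $\partial$ at most $n$ times, the bijection of Lemma \ref{hjwz} makes at most $N_1^2\leq n$ moves, and Lemma \ref{cyl} needs at most $n+M$ rounds. Each of these operations, and each of the remaining maps, takes time polynomial in $n$. The same holds for the inverses. \qed

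We close with an example. Let $\lambda=2$, $\eta=3$, $k=r=3$, and take the partition $(1,3,5,7,9)$ of $25$. By the examples of Sections 5 and 6, Theorem \ref{reduction} gives the three partitions $(1,4,7)$, $(2,8)$ and $(3)$. By \eqref{jtp}, the first two become $e=1$ and $\rho=(2,2,2,1)$. The third gives $g=(1)\in\bG_{2,2}$.

The chain of $(\rho,g)$ has the point $(0,1)$ twice and the point $(1,1)$ three times. Lemma \ref{cyl} turns it into $(1,1,1)\in\bP$ and $(1,1,1,1,1)\in\bA_{5,2}$. With $e=1$, the inverse of \eqref{jtp} turns $(1,1,1)$ into $(1,4)$ and $(5)$. Hence
\[(1,3,5,7,9)\longmapsto(1,3,3,3,3,3,4,5).\]

\end{document}
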